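\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=24mm]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em,itemsep=2pt,topsep=4pt}
\newcommand{\OO}{\mathcal O}\newcommand{\II}{\mathcal I}
\newcommand{\VV}{\mathcal V}\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}\newcommand{\NN}{\mathcal N}
\newcommand{\BB}{\mathcal B}\newcommand{\mm}{\mathfrak m}
\newcommand{\PP}{\mathbf P}\newcommand{\C}{\mathbf C}\newcommand{\Z}{\mathbf Z}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
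\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\title{A short proof of Sun's theorems on reflexive sheaves\\
on $\PP^1$-bundles over K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sun constructed generically smooth components of moduli spaces of stable
rank-two reflexive sheaves on $\PP^1$-bundles over K3 surfaces, and a
boundary divisor along which the moduli space is nonreduced and a second
component appears. We give a short proof of these results. Each sheaf
involved is an extension of a line bundle on a ruled surface by a fixed
sum of two line bundles. This one sequence yields all the families and
reduces all the tangent computations to Riemann--Roch on a curve. The
proof also answers two questions of Sun: exactly two components pass
through a general point of the divisor, and the larger one is generically
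nonreduced.
\end{abstract}

\section{Introduction}
Let $S$ be a complex projective K3 surface with $\Pic(S)=\Z H$, where $H$
is ample and base-point-free and $H^2=2h$. Let $\VV$ be a globally
generated rank-two bundle with determinant $\OO_S(eH)$, and let
$\pi:X=\PP_S(\VV)\to S$ be its bundle of rank-one quotients. Write $\zeta$
for the tautological class and put $A=\pi^*H$. Fix an integer $b>e/2$ and
a rational polarization $L=\alpha\zeta+\beta A$, $\alpha,\beta>0$, with
\begin{equation}\label{eq:L}
2b\,AL^2<\zeta L^2<(2b+2)\,AL^2 .
\end{equation}

Call a pair $(s,C)$ \emph{admissible} if $C\in|H|$ is smooth and
$s\in H^0(\VV)=H^0(\OO_X(\zeta))$, as a section of $\VV$, has no zero on
$C$. Then $s$ cuts out a curve $Z\simeq C$ on $\pi^{-1}(C)$. The middle
terms of the nonsplit extensions
\begin{equation}\label{eq:serre}
0\to\OO_X(bA)\to F\to\II_Z(\zeta-bA)\to0
\end{equation}
form the \emph{Serre family}. Let $M$ be the moduli scheme of
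$L$-Gieseker-stable sheaves with the numerical Chern character of these
sheaves. It contains the determinantal Brill--Noether schemes
\[
W^k=\{[F]:h^0(F)\ge k\},\qquad \BB_b=\{[F]:h^0(F(-bA))\ge1\}.
\]
Sun \cite{Sun} determined when the Serre family fills a generically smooth
component of $M$, and found boundary points at which the ideals of these
schemes are nilpotent but not zero. Our aim is a simpler proof of the
three main theorems of \cite{Sun}, stated below with their original
letters. No result of \cite{Sun} is assumed.

Let $\MM_b$ be the reduced closure of the Serre family. Put
\[
D_b=(4b+2)h+h^0(\VV)-h^0(\VV(-H))-1,
\]
and let $\delta(s,C)$ be the corank of
$s\wedge-:H^0(S,\VV)\to H^0(C,\OO_C(eH))$. The first two theorems are
stated in \cite{Sun} for $b\gg0$. We need only
\begin{equation}\label{eq:large}
H^1(S,\VV(-2bH))=0,
\end{equation}
which holds for $b\gg0$ by Serre duality and Serre vanishing.

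\begin{lettertheorem}[Sun]\label{thm:A}
Assume \eqref{eq:large}. The image of the Serre family in $M$ has
dimension $D_b$, and $\dim\Ext^1(F,F)=D_b+\delta(s,C)$ for each of its
members. The variety $\MM_b$ is a component along which $M$ is generically
smooth exactly when $\delta(s,C)=0$ for a general pair.
\end{lettertheorem}

\begin{lettertheorem}[Sun]\label{thm:B}
Assume \eqref{eq:large} and $e\ge2$. In the relative Quot scheme of
line-bundle quotients $\VV|_C\to J$ with kernel of degree zero, over the
smooth curves $C\in|H|$, let $\mathscr Q_0$ be the component containing
the quotient $\VV|_C/\OO_Cs$ of an admissible pair. The nonsplit
extensions \eqref{eq:serre} with $Z=\PP_C(J)$, $J\in\mathscr Q_0$, are
stable and are dense in a generically smooth component of $M$ of dimension
$D_b+\delta(s,C)=(4b+2e+1)h$. All of them satisfy
$h^0(F)=b^2h+2+h^0(\VV(-(b+1)H))$.
\end{lettertheorem}

The principal result concerns the split case
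\begin{equation}\label{eq:split}
\VV=\OO_S\oplus\OO_S(eH),\qquad e\ge2,\qquad b\ge e+1 .
\end{equation}
Here $D_b=(4b+2e+1)h$. Put $k_b=b^2h+2$ and $\ell=2eh$. Take any sections
$u,v,\tau$ of $\OO_S(H)$, $\OO_S(eH)$, $\OO_S((2b+1)H)$ such that
$C=(u=0)$ is smooth and $v,\tau$ cut out disjoint reduced divisors on it.
With $s=(0,v)$, set
\begin{equation}\label{eq:F0}
F_0=\coker\Bigl[\OO_X(-(b+1)A)\xrightarrow{(\tau,u,s)}
\OO_X(bA)\oplus\OO_X(-bA)\oplus\OO_X(\zeta-(b+1)A)\Bigr].
\end{equation}

\begin{lettertheorem}[Sun]\label{thm:C}
Assume \eqref{eq:split}.
\begin{enumerate}
\item $\MM_b$ is a generically smooth component of $M$. The sheaf $F_0$ is
stable and reflexive, and lies in $\MM_b$ but not in the Serre family. Its
singularity scheme is reduced of length $(4b+2)h$, and
\begin{gather*}
(h^0,h^1,h^2,h^3)(F_0)=\bigl(k_b,\ \ell,\ 4+(e^2-2eb+2b^2+2b+1)h,\ 0\bigr),\\
\dim\Ext^1(F_0,F_0)=D_b+(2e+1)h .
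\end{gather*}
\item $W^{k_b+1}$ misses a neighborhood of $[F_0]$ in $M$. The schemes
$W^{k_b}$ and $\BB_b$ have the same ideal in $\OO_{M,[F_0]}$. This ideal
is nilpotent and is generated by $\ell-1$ elements that are linearly
independent in the cotangent space. Thus $M$ is nonreduced at $[F_0]$.
\item The closure of the set of points $[F_0]$ is an irreducible divisor
$\Delta_b\subset\MM_b$, of dimension $D_b-1$, whose general point
satisfies \textup{(i)} and \textup{(ii)}.
\item $M_{\mathrm{red}}$ has a component $\NN_b\ne\MM_b$ of dimension
$D_b+h$, and $\Delta_b$ is a component of $\MM_b\cap\NN_b$. A general
point of $\NN_b$ is a stable reflexive extension \eqref{eq:serre} with
$Z=\PP_C(\OO_C\oplus\OO_\Gamma(eH))$, where $\Gamma$ is a reduced divisor
of degree $\ell$ on a smooth $C\in|H|$. The local dimension of $M$ at
every $[F_0]$ is $D_b+h$.
\end{enumerate}
\end{lettertheorem}

The same proof settles both questions left open in \cite[\S1]{Sun}.

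\begin{lettertheorem}\label{thm:D}
Assume \eqref{eq:split}. The only components of $M$ through $[F_0]$ are
$\MM_b$ and $\NN_b$. The scheme $M$ is generically nonreduced along
$\NN_b$, with general tangent dimension $\dim\NN_b+\ell-1$.
\end{lettertheorem}

The idea is to replace \eqref{eq:serre} by
\[
0\to\OO_X(bA)\oplus\OO_X(\zeta-(b+1)A)\to F\to\pi^*\KK\to0,
\]
where $\KK$ is a line bundle on $C$. This is a twisted form of the
Lazarsfeld--Mukai construction \cite{Lazarsfeld}, whose version for
reflexive sheaves is studied by Narayanan \cite{Narayanan}. The extension
class is a pair of sections on $C$, so the families can be written down
without relative Ext sheaves. A single exact sequence
(Lemma~\ref{lem:tangent}) replaces the separate tangent computations of
\cite[\S\S5 and 7]{Sun}. To control the sheaves near $F_0$, we restrict
them to a section of $\pi$. This removes the derived seesaw lemma and the
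descent of the universal family \cite[Lemmas~2.5 and~7.3]{Sun}. On the
section, Riemann--Roch, used as by Schwarzenberger on $\PP^2$
\cite{Schwarzenberger}, takes the place of Bogomolov's inequality. The two
Brill--Noether ideals are compared by one matrix identity.

We keep Sun's strategy for nonreducedness: a Chern class estimate on $S$
shows that the subsheaf $\OO_X(bA)$ persists at all nearby points, although
it is obstructed to first order. The two line subsheaves (used there
separately), the ideal sequence \eqref{eq:ideal}, the splitting of
$\pi_*F_0$ and the multiplier in Lemma~\ref{lem:coh}(ii) also come from
\cite{Sun}. An earlier instance of this kind of nonreducedness is due to
Str{\o}mme \cite{Stromme}, for unstable bundles on $\PP^2$; see
\cite[\S1.2]{Drezet}.

Section~\ref{sec:prelim} collects standard facts.
Section~\ref{sec:ext} constructs the sheaves and their families.
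Section~\ref{sec:tangent} computes tangent spaces and proves
Theorems~\ref{thm:A} and~\ref{thm:B}. Section~\ref{sec:boundary} proves
Theorems~\ref{thm:C} and~\ref{thm:D}.

\section{Notation and preliminaries}\label{sec:prelim}
On $S$ and its subschemes we write $G(m)$ for $G(mH)$. Put
\[
n=2b+1,\qquad P=\OO_X(bA),\qquad P'=\OO_X(\zeta-(b+1)A).
\]
The functor $R\pi_*$ sends $\OO_X(-\zeta)$, $\OO_X$, $\OO_X(\zeta)$ to
$0$, $\OO_S$, $\VV$. We have $H^1(\OO_S(m))=0$ for all $m$, and
$h^0(\OO_S(m))=h^2(\OO_S(-m))=2+m^2h$ for $m>0$. Hence $\dim|H|=h+1$, a
smooth $C\in|H|$ is connected of genus $h+1$ with $\omega_C=\OO_C(1)$, and
all sections of $\OO_C(m)$ lift to $S$. For $\lambda\in\Pic^0(C)$,
\begin{equation}\label{eq:RR}
h^0(\lambda(m))=(2m-1)h,\qquad h^1(\lambda(m))=0\qquad(m\ge2).
\end{equation}

Let $Y=(u=0)$ be an effective Cartier divisor on a variety, $\kappa$ a line
bundle on $Y$, and $G$ a torsion-free sheaf. The local resolution
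$\OO\xrightarrow{u}\OO$ of $\kappa$ shows that
$\mathcal E\!xt^i(\kappa,G)$ is $G\otimes\kappa^{-1}(Y)$ for $i=1$ and is
zero otherwise. Thus
\begin{equation}\label{eq:div}
\Ext^i(\kappa,G)=H^{i-1}\bigl(Y,G\otimes\kappa^{-1}(Y)\bigr).
\end{equation}
We fix the sign so that the extension with class $\epsilon$ is the cokernel
of $(\tilde\epsilon,u):\OO\to G\oplus\OO$ on any open set where $\kappa$
and $\OO(Y)$ are trivial and $\epsilon$ lifts to a section
$\tilde\epsilon$ of $G$.

Recall that $T_{[F]}M=\Ext^1(F,F)$, and that $M$ has a universal sheaf if
the integers $\chi(F\otimes^{\mathbf L}G)$, for $G$ coherent, have no
common factor \cite[Corollary~4.5.2 and Theorem~4.6.5]{HL}. A point and a
fiber of $\pi$ give $2$ and $3$, so there is a universal sheaf
$\mathscr F$.

Let $(R,\mm)=\OO_{M,[F]}$. The cohomology of $\mathscr F$ over any
$R$-algebra is computed by a complex of finite free $R$-modules
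\cite[\S5]{Mumford}. We take it \emph{minimal}, that is, with differentials
zero modulo $\mm$. It then begins with $d:R^{h^0(F)}\to R^{h^1(F)}$. By
definition, the entries of $d$ generate the local ideal of $W^{h^0(F)}$,
and all sections of $F$ lift modulo this ideal. The same applies to twists
of $\mathscr F$ by line bundles, and in particular to $\BB_b$ when
$h^0(F(-bA))=1$.

\section{Extensions, stability and section counts}\label{sec:ext}
\begin{definition}
A \emph{datum} $(C,\lambda,\sigma,s)$ consists of a smooth curve
$C=(u=0)\in|H|$, a line bundle $\lambda\in\Pic^0(C)$, and nonzero sections
\[
\sigma\in H^0(\lambda(n)),\qquad s\in H^0(\lambda\otimes\VV|_C)
\]
with no common zero on $C$. We identify data that differ by an isomorphism
of $\lambda$ and by rescaling $\sigma$ and $s$ separately.
\end{definition}

Put $Y=\pi^{-1}(C)$, and view $\KK=\lambda^{-1}(-b)$ as a sheaf on $S$. By
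\eqref{eq:div},
$\Ext^1(\pi^*\KK,P\oplus P')=H^0(\lambda(n))\oplus H^0(\lambda\otimes\VV|_C)$.
The \emph{sheaf of the datum} is the extension
\begin{equation}\label{eq:main}
0\to P\oplus P'\to F\to\pi^*\KK\to0
\end{equation}
with class $(\sigma,s)$. Its numerical Chern character does not depend on
the datum. Locally over $S$,
\begin{equation}\label{eq:local}
F=\coker\bigl[\OO_X\xrightarrow{(\tilde\sigma,u,\tilde s)}
\OO_X\oplus\OO_X\oplus\OO_X(\zeta)\bigr].
\end{equation}
If $\lambda=\OO_C$ and $s$ lifts to $S$, this presentation is global. It is
then the one in \eqref{eq:F0}, with $\tau$ a lift of $\sigma$. In
particular, each $F_0$ is the sheaf of a datum.

Let $J=\coker(s:\lambda^{-1}\to\VV|_C)$. Then $Z=\PP_C(J)$ is the zero
divisor on $Y$ of $s$, viewed as a section of
$\pi^*\lambda\otimes\OO_Y(\zeta)$.

\begin{proposition}\label{prop:basic}
Let $F$ be the sheaf of a datum.
\begin{enumerate}
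\item $F$ is reflexive. Its singularity scheme
$V(\operatorname{Fitt}_2F)$ is isomorphic to the zero divisor of $\sigma$,
and so has length $(4b+2)h$.
\item $\Ext^1(\II_Z(\zeta-bA),P)=H^0(\lambda(n))$, and $F$ is the extension
\eqref{eq:serre} with class $\sigma$.
\item $F$ is slope-stable.
\item $\Hom(P,F)=\Hom(P',F)=\C$, $\Ext^1(P',F)=0$, and
$h^0(F)=b^2h+2+h^0(\VV(-b-1))$. The sheaf $F$ determines the datum.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i), the Fitting ideal is generated by the three entries of
\eqref{eq:local}. They cut out a section of $\pi$ over the zero divisor of
$\sigma$, because $s$ has no zero on that divisor. They therefore form a
regular sequence at each common zero. By exactness of their Koszul complex,
$F$ is locally the kernel of a map $\OO_X^3\to\OO_X$, hence reflexive.

For (ii), twisting $0\to\II_Y\to\II_Z\to\II_{Z/Y}\to0$ gives
\begin{equation}\label{eq:ideal}
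0\to P'\to\II_Z(\zeta-bA)\to\pi^*\KK\to0 .
\end{equation}
The Koszul relation between $u$ and $\tilde s$ shows that this extension
has class $-s$. Hence $F/P\simeq\II_Z(\zeta-bA)$ over $\pi^*\KK$. Since
$\Ext^i(P',P)=0$ for all $i$, pullback identifies $\Ext^1(\pi^*\KK,P)$ with
$\Ext^1(F/P,P)$. It sends the class $\sigma$ of $F/P'$ to the class of $F$.

For (iii), put $\deg D=DL^2/AL^2$, so that $2b<\deg\zeta<2b+2$ by
\eqref{eq:L}. By global generation, $\VV\simeq\VV^\vee(e)$ is a subbundle
of a sum of copies of $\OO_S(e)$. So $\operatorname{Sym}^m\VV$ embeds in a
sum of copies of $\OO_S(me)$, and every effective class on $X$ is
$m(\zeta-eA)+m'A$ with integers $m,m'\ge0$. As $\deg(\zeta-eA)>2b-e\ge1$,
every nonzero effective divisor has degree at least $1$. A saturated
rank-one subsheaf of $F$ is a line bundle \cite[\S1]{Hartshorne}. By (ii),
it either lies in $P$ or is isomorphic to $\OO_X(\zeta-bA-D)$ for an
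effective divisor $D\supset Z$. Its degree is at most $b$ or at most
$\deg\zeta-b-1$, and both numbers are less than $\frac12\deg\zeta$.

For (iv), the sheaves $\KK$, $\KK(-b)$ and $\VV(-n)$ have no sections, the
last because $e<n$. So \eqref{eq:main} gives $h^0(F)$ and $\Hom(P,F)$. It
also gives
\begin{equation}\label{eq:minus}
R\pi_*\bigl(F(-\zeta)\bigr)=\OO_S(-b-1),
\end{equation}
whence $\Ext^i(P',F)=H^i(\OO_S)$. Thus $F$ determines the two inclusions in
\eqref{eq:main} up to scalars. It therefore determines $\KK$, and $\sigma$
and $s$ up to scalars.
\end{proof}

The construction works in families. Suppose that data are parametrized by
an irreducible variety $T$, with $\sigma$ and $s$ given locally on $T$ up
to units. Locally on $T$, formula \eqref{eq:div} on $X\times T$ gives an
extension \eqref{eq:main} of $T$-flat sheaves. By \eqref{eq:local}, its
fibers are the sheaves of the data. We obtain a morphism $T\to M$. If the
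data are pairwise distinct, it is injective by (iv), so its image has
dimension $\dim T$.

A triple $(C,\lambda,[\sigma])$ is the same as a curve $C$ with an
effective divisor $\Xi$ of degree $2nh$, via $\lambda=\OO_C(\Xi)(-n)$.
These triples form a relative symmetric product $U$ over the smooth curves
in $|H|$. Those with $\lambda=\OO_C$ form a projective bundle $U_0$ over
the same base. Both are smooth and irreducible, and by \eqref{eq:RR}
\begin{equation}\label{eq:U}
\dim U=2nh+h+1,\qquad \dim U_0=2nh .
\end{equation}

The next lemma is the analog of the openness of the Lazarsfeld--Mukai
condition \cite[Proposition~1.3]{Aprodu}.

\begin{lemma}\label{lem:open}
The sheaves of data form an open subset of $\BB_b$.
\end{lemma}
\begin{proof}
Let $F$ be one of them, and let $T$ be a neighborhood of $[F]$ in $\BB_b$,
which we shrink as needed. The map $P\to F$ extends over $T$ by the
definition of $\BB_b$, and $P'\to F$ extends because $\Ext^1(P',F)=0$. By
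the local criterion of flatness, $(P\oplus P')_T\to\mathscr F_T$ is
injective with $T$-flat cokernel $\mathscr K$.

The central fiber of $\mathscr K$ is a line bundle on $Y$, so $\mathscr K$
is locally generated by one element. It is thus a line bundle on a $T$-flat
subscheme of $X\times T$ with central fiber $Y$. The nearby fibers of this
subscheme are smooth members of $|A|$, that is, surfaces $\pi^{-1}(C')$
with $C'\in|H|$ smooth. The fibers of $\mathscr K$ have degree zero on the
rulings and constant Euler characteristic. Hence each fiber $F'$ of
$\mathscr F_T$ is an extension \eqref{eq:main} for some
$\lambda'\in\Pic^0(C')$ and some class $(\sigma',s')$.

Being near $F$, the sheaf $F'$ is locally free off a finite set. By
\eqref{eq:local}, $\sigma'$ and $s'$ have finitely many common zeros on
$\pi^{-1}(C')$. So both are nonzero, and they have no common zero on $C'$.
\end{proof}

\section{Tangent spaces and smooth components}\label{sec:tangent}
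Let $F$ be the sheaf of a datum. By \eqref{eq:main} and \eqref{eq:local},
$R^1\pi_*F=0$, and
\[
0\to\OO_S(b)\oplus\VV(-b-1)\to\pi_*F\to\KK\to0
\]
is the extension on $S$ with the same class $(\sigma,s)$. Put
$\Lambda=(\pi_*F)|_C\otimes\lambda(b+1)$. Setting $u=0$ in the local
presentation gives an exact sequence on $C$,
\begin{equation}\label{eq:Lambda}
0\to\Lambda_0\to\Lambda\to\omega_C\to0,\qquad
\Lambda_0=\coker\bigl[\OO_C\xrightarrow{(\sigma,s)}
\lambda(n)\oplus(\lambda\otimes\VV|_C)\bigr].
\end{equation}
Let $\rho:\Ext^1(F,F)\to\Ext^1(P,F)=H^1(F(-bA))$ be restriction to $P$.

\begin{lemma}\label{lem:tangent}
We have $\dim\Ext^1(F,F)=h^0(\Lambda)-1+\rk\rho$. The image of $\rho$ is
the kernel of the product with $\sigma\in\Ext^1_S(\KK,\OO_S(b))$,
\[
\partial:\Ext^1_S(\OO_S(b),\pi_*F)\to\Ext^2_S(\KK,\pi_*F).
\]
\end{lemma}
\begin{proof}
Adjunction and \eqref{eq:div} give
$\Ext^i_X(\pi^*\KK,F)=\Ext^i_S(\KK,\pi_*F)=H^{i-1}(\Lambda)$. Apply
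$\Hom(-,F)$ to \eqref{eq:main}. By Proposition~\ref{prop:basic}(iii) and
(iv), the result is the exact sequence
\[
0\to\C\to\C^2\to H^0(\Lambda)\to\Ext^1(F,F)\xrightarrow{\rho}\Ext^1(P,F)
\xrightarrow{\partial}H^1(\Lambda).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
A line-bundle quotient of $\VV|_C$ with kernel $\lambda^{-1}$ of degree
zero amounts to a nowhere vanishing $s$, up to scalar, and then
$J=\lambda(e)$. By Proposition~\ref{prop:basic}, all sheaves in the two
theorems are therefore sheaves of data, are stable, and have the value of
$h^0$ given in Theorem~\ref{thm:B}.

For such a sheaf, \eqref{eq:serre} embeds $H^1(F(-bA))$ in the middle term
of the exact sequence
\[
H^0(C,J(-2b))\to H^1(\II_Z(\zeta-2bA))\to H^1(S,\VV(-2b)).
\]
The outer terms vanish by $e<2b$ and \eqref{eq:large}, so $\rho=0$.
Moreover, $\Lambda_0$ is an extension
\[
0\to\lambda(n)\to\Lambda_0\to\lambda^2(e)\to0 .
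\]
The sequence \eqref{eq:Lambda} is exact on global sections in both cases.
In Theorem~\ref{thm:A} it splits, because the presentation is global and
its entry $u$ vanishes on $C$. In Theorem~\ref{thm:B} we have
$H^1(\Lambda_0)=0$. Lemma~\ref{lem:tangent} and \eqref{eq:RR} now give
\begin{equation}\label{eq:smooth}
\dim\Ext^1(F,F)=2nh+h^0(\lambda^2(e)).
\end{equation}
For an admissible pair, the kernel of $s\wedge-$ is
$\C s\oplus uH^0(\VV(-1))$. Hence
\begin{equation}\label{eq:delta}
D_b+\delta(s,C)=2nh+h^0(\OO_C(e)),
\end{equation}
which equals $(4b+2e+1)h$ when $e\ge2$.

It remains to count parameters. The data with $\lambda=\OO_C$ and $s$
lifting to $S$ form an open subset $T_\MM$ of a projective bundle over
$U_0$, whose fiber is the space of lines in $H^0(\VV)/uH^0(\VV(-1))$. So
$\dim T_\MM=D_b$. The Serre family is the open subset where $s$ has no
zero, which is nonempty by global generation.

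The Quot scheme of a flat family is smooth over the base, of relative
dimension $\dim\Hom(K,J)$, at any quotient $J$ with kernel $K$ and
$\Ext^1(K,J)=0$ \cite[\S2.2]{HL}. Here $K^{-1}\otimes J=\lambda^2(e)$. For
$e\ge2$, therefore, $\mathscr Q_0$ is smooth of dimension $h+1+(2e-1)h$.
The choice of $[\sigma]$ adds $(2n-1)h-1$, giving an irreducible family of
dimension $(4b+2e+1)h$.

An irreducible family is dense in a generically smooth component exactly
when its dimension equals the tangent dimension of $M$ at its general
member. Both theorems now follow from \eqref{eq:smooth} and
\eqref{eq:delta}.
\end{proof}

\section{The boundary divisor and the second component}\label{sec:boundary}
From now on assume \eqref{eq:split}. Then \eqref{eq:large} holds and
$\delta=0$ by \eqref{eq:delta}, so $\MM_b$ is a generically smooth
component of dimension $D_b$.

In a datum, write $s=(t,v)$ with $t\in H^0(\lambda)$ and
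$v\in H^0(\lambda(e))$. If $t\ne0$, then $\lambda\simeq\OO_C$, and $s$ has
no zero and lifts to $S$. The sheaf is then in the Serre family. If $t=0$,
we call the datum \emph{degenerate}. In that case $v$ cuts out a divisor
$\Gamma$ of degree $\ell$, and $J=\OO_C\oplus\OO_\Gamma(e)$. In the next
two subsections, $F$ is the sheaf of an arbitrary degenerate datum.

\subsection{Cohomology and tangent spaces}
Since $t=0$, we have $\pi_*F=\OO_S(-b-1)\oplus E$, where
\begin{equation}\label{eq:E}
0\to\OO_S(b)\oplus\OO_S(e-b-1)\to E\xrightarrow{q}\KK\to0
\end{equation}
has class $(\sigma,v)$. The sheaf $E$ is locally free, because $\sigma$ and
$v$ have no common zero. As in \eqref{eq:ideal}, the ideal sequence of
$\Gamma\subset C\subset S$ identifies $E/\OO_S(b)$, giving
\begin{equation}\label{eq:HN}
0\to\OO_S(b)\to E\to\II_\Gamma(e-b)\to0 .
\end{equation}

\begin{lemma}\label{lem:coh}
\leavevmode
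\begin{enumerate}
\item $H^0(F)=H^0(P)$, and
$(h^0,h^1,h^2,h^3)(F)=\bigl(k_b,\ \ell,\ 4+(b+1)^2h+(b-e)^2h,\ 0\bigr)$.
\item $h^1(F(-bA))=\ell-1$. If $a\in H^0(\OO_S(b))$ has no zero on
$\Gamma$, then $a:H^1(F(-bA))\to H^1(F)$ is injective.
\item $\rho$ is surjective, and
$\dim\Ext^1(F,F)=D_b+h+\ell-1+h^0(\lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $m<0$, the cohomology groups of $\II_\Gamma(m)$ are $0$,
$H^0(\OO_\Gamma(m))$ and $H^2(\OO_S(m))$. So \eqref{eq:HN} gives (i),
together with
\[
H^1(F)=H^0(\OO_\Gamma(e-b)),\qquad
H^1(F(-bA))=\ker\bigl[H^0(\OO_\Gamma(e-2b))\to H^2(\OO_S)\bigr].
\]
Under Serre duality the last map is the class of \eqref{eq:HN}, which is
nonzero because $E$ is locally free. These identifications commute with
multiplication by $a$, which proves (ii).

For (iii), we have $\Lambda=\lambda\oplus\Lambda'$ with
$\Lambda'=E|_C\otimes\lambda(b+1)$, and \eqref{eq:Lambda} gives
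\[
0\to\lambda^2(n+e)\to\Lambda'\to\omega_C\to0 .
\]
Thus $h^0(\Lambda')=2(n+e)h+1=D_b+h+1$ and
$\Ext^2(\KK,E)=H^1(\Lambda')\simeq\C$. The map
$q^*:\Ext^2(\KK,E)\to\Ext^2(E,E)$ is Serre dual to
$\Hom(E,E)\to\Hom(E,\KK)$, which sends the identity to $q\ne0$. So $q^*$ is
nonzero, hence injective. By the long exact sequence of \eqref{eq:E}, the
product with $\sigma$ vanishes on $\Ext^1(\OO_S(b),E)$. This group is all
of $\Ext^1(\OO_S(b),\pi_*F)$, so $\partial=0$. Now apply
Lemma~\ref{lem:tangent}.
\end{proof}

\subsection{The local Brill--Noether ideals}
\begin{lemma}\label{lem:persist}
Every closed point of $M$ near $[F]$ lies in $\BB_b$.
\end{lemma}
\begin{proof}
Let $\Sigma\in|\zeta|$ be the divisor of $(1,0)\in H^0(\VV)$. It is the
section of $\pi$ given by $\VV\to\OO_S(e)$, and \eqref{eq:main} restricts
to \eqref{eq:E} on $\Sigma\simeq S$. Thus $F$ is locally free along
$\Sigma$, with $F|_\Sigma=E$. Also $H^1(F(-\zeta-bA))=0$ by
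\eqref{eq:minus}. For $F'$ near $F$, therefore, $E'=F'|_\Sigma$ is a vector
bundle with the Chern classes of $E$, and $H^1(F'(-\zeta-bA))=0$. Sections
of $E'(-b)$ then lift to $F'(-bA)$, so it suffices to show that
$H^0(E'(-b))\ne0$.

By \eqref{eq:HN}, $\chi(E')=4+(b^2+(b-e)^2-2e)h>0$. By Serre duality,
either $E'$ or $E'^\vee=E'(-e)$ has a nonzero section. Hence the largest
$m$ with $H^0(E'(-m))\ne0$ is nonnegative. Since $\Pic(S)=\Z H$, a nonzero
section of $E'(-m)$ has finitely many zeros. Computing $c_2$ from
\eqref{eq:HN}, we get
\[
0\le c_2(E'(-m))=2h\bigl(e-(b-m)(m+b-e)\bigr).
\]
If $m<b$, then $b-m$ and $m+b-e$ are positive integers with sum
$2b-e\ge e+2$. Their product is at least $e+1$, a contradiction. So
$m\ge b$.
\end{proof}

\begin{proposition}\label{prop:ideals}
The ideals $I$ of $\BB_b$ and $I'$ of $W^{k_b}$ in $(R,\mm)=\OO_{M,[F]}$
are equal and nilpotent. They are generated by $\ell-1$ elements that are
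linearly independent in $\mm/\mm^2$.
\end{proposition}
\begin{proof}
The ideal $I$ is nilpotent by Lemma~\ref{lem:persist}. By
Lemma~\ref{lem:coh}, minimal complexes for $\mathscr F(-bA)$ and
$\mathscr F$ begin with
\[
d:R\to R^{\ell-1},\qquad d':R^{k_b}\to R^{\ell},
\]
whose entries generate $I$ and $I'$. The derivative of $d$ along
$\xi\in\Ext^1(F,F)$ is the connecting map $H^0(F(-bA))\to H^1(F(-bA))$ of
the first-order deformation $\xi$. It sends the inclusion $P\to F$ to
$\pm\rho(\xi)$. Since $\rho$ is surjective, the entries of $d$ are linearly
independent in $\mm/\mm^2$.

Multiplication by $a\in H^0(\OO_S(b))$ induces a map between the two
complexes. In degrees zero and one it consists of a vector $x_a\in R^{k_b}$
and a matrix $\mu_a:R^{\ell-1}\to R^\ell$ with
\[
d'x_a=\mu_a\,d .
\]
Modulo $\mm$, these are the multiplication maps on $H^0$ and $H^1$. As $a$
runs through a basis, the $x_a$ form a basis of $R^{k_b}$ by
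Lemma~\ref{lem:coh}(i). Hence $I'\subset I$. As $H$ is base-point-free,
some $a$ has no zero on $\Gamma$, and then $\mu_a$ has a left inverse by
Lemma~\ref{lem:coh}(ii). Hence $I\subset I'$.
\end{proof}

\subsection{The two components}
\begin{proof}[Proof of Theorems~\ref{thm:C} and~\ref{thm:D}]
The degenerate data form an open subset $T_\NN$ of a projective bundle over
$U$ with fiber $|\lambda(e)|$. Let $T_\Delta$ be its part over $U_0$. Then
also $T_\Delta\subset T_\MM$. By \eqref{eq:RR} and \eqref{eq:U}, these
varieties are irreducible, with
\[
\dim T_\MM=D_b,\qquad \dim T_\NN=D_b+h,\qquad \dim T_\Delta=D_b-1 .
\]
The sheaves $F_0$ are those of the dense open subset of $T_\Delta$ where
$\sigma$ and $v$ have simple zeros. So the images of $T_\MM$ and $T_\Delta$
have closures $\MM_b$ and $\Delta_b$. Define $\NN_b$ to be the closure of
the image of $T_\NN$. The three closures have the displayed dimensions, and
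$\Delta_b\subset\MM_b\cap\NN_b$.

A sheaf determines its datum, so $F_0$ is not in the Serre family. The rest
of Theorem~\ref{thm:C}(i) is Proposition~\ref{prop:basic} and
Lemma~\ref{lem:coh} with $\lambda=\OO_C$. Part (ii) follows from the
semicontinuity of $h^0$ and Proposition~\ref{prop:ideals}. Part (iii)
follows because the points $[F_0]$ form a dense constructible subset of
$\Delta_b$.

By Lemmas~\ref{lem:persist} and~\ref{lem:open}, every sheaf near $F_0$ is
the sheaf of a datum. It lies in $\MM_b$ if $t\ne0$, and in $\NN_b$ if
$t=0$. Thus $\MM_b\cup\NN_b$ contains a neighborhood of $[F_0]$ in $M$.
Since $\MM_b$ is a component and $\dim\NN_b>\dim\MM_b$, these two varieties
are exactly the components through $[F_0]$, and the local dimension there
is $D_b+h$. Their intersection is a proper closed subset of $\MM_b$, so the
divisor $\Delta_b$ is one of its components. A general degenerate datum has
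$\Gamma$ reduced, and Proposition~\ref{prop:basic} describes its sheaf.
This proves (iv) and the first assertion of Theorem~\ref{thm:D}.

Finally, $\ell-1>0$, so Proposition~\ref{prop:ideals} shows that $M$ is
nonreduced at every point in the image of $T_\NN$. A general such point has
$\lambda\not\simeq\OO_C$ by \eqref{eq:U}, and Lemma~\ref{lem:coh}(iii)
gives its tangent dimension $D_b+h+\ell-1$.
\end{proof}

\end{document}
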